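\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Jbar}{\overline{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\title{Exponential growth of the discriminants of Jacobians isomorphic to products of elliptic curves with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
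\maketitle

\begin{abstract}
Let $C$ be a complex curve of genus $g$ whose Jacobian is a product of elliptic curves with complex multiplication (CM) by orders of an imaginary quadratic field $K$, and let $\Delta$ be the discriminant of the intersection of these orders. We show that $|\Delta|\geq \exp(cg/p^3)$, with $c>0$ absolute, for every odd prime $p$ which neither splits in $K$ nor divides the conductor. Nothing is assumed about the field of definition of $C$. For fixed $p$, we deduce that the Faltings height of $C$ grows at least quadratically with $g$ and, for maximal orders, that the degree of its field of moduli grows at least exponentially.
\end{abstract}

\section*{Introduction}

Let $K$ be an imaginary quadratic field and let $E_1,\dots,E_g$ be elliptic curves over $\CC$ with CM by orders of $K$. When $g=2$ or $3$, every indecomposable principal polarization on $E_1\times\dots\times E_g$ comes from a curve, and one obtains infinitely many curves in this way. In higher genus very few are known: Beauville \cite{Bea} gives examples of genus $4$ and $10$. The Jacobians of this form are exactly those with maximal Picard number, and also exactly those isogenous to a power of a CM elliptic curve \cite[Proposition~3]{Bea}. Whether their dimension is bounded is a special case of a question of Ekedahl and Serre \cite{ES}.

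For maximal orders, Narbonne \cite{Nar} describes these polarized products and their Galois conjugates by means of hermitian lattices. He then lists the curves of genus $2$ and $3$ with field of moduli $\QQ$, relying on class number bounds proved by Fité and Guitart in an appendix. The closest earlier work in arbitrary genus is due to K.~Chen, Lu and Zuo \cite{CLZ}. They prove that only finitely many curves over number fields $F$ of bounded degree have Jacobian isogenous to a power of a CM elliptic curve over $F$. In another direction, a recent preprint of J.~Chen \cite{Che} on the Coleman--Oort conjecture gives the finiteness of the set of CM Jacobians in each fixed genus $g\geq 1000$, with no estimate for their heights.

In this article we drop all hypotheses on the field of definition and show that such a Jacobian, if its dimension is large, has an exponentially large discriminant. Let $\Delta_i$ be the discriminant of $\End(E_i)$ and let $\Delta$ be that of $\bigcap_i\End(E_i)$. Let $p$ be an odd prime which does not split in $K$ and divides none of the conductors. If $E_1\times\dots\times E_g$ is a Jacobian then, by Theorem~\ref{main},
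$$\log|\Delta|\geq \frac{g}{2\cdot 10^{6}\,p^3}\qquad\text{and}\qquad \sum_{i=1}^g\log|\Delta_i|\geq \frac{g^2}{10^{8}\,p^6}.$$
The first inequality has a version for arbitrary conductors. We do not prove that the genus is bounded, and our estimates say nothing when all small odd primes split in $K$. We have not tried to optimize the constants.

In Section~\ref{sect1} we reduce the curve modulo $p$ and find a node which cuts the special fibre into two parts, each of genus proportional to $g$. That large genus forces bad reduction is a known idea: see Ekedahl \cite{Eke} for superspecial curves, and \cite{Kuk,CLZ}, where singular fibres are compared with a height. We use only one node at one prime, but we follow the periods across it to an order proportional to $g$.

This is the object of Section~\ref{sect2}, which does not involve complex multiplication. The node defines an idempotent $\eps$ of the de Rham cohomology. We prove that the restriction of $\eps$ to the holomorphic forms has large rank (Theorem~\ref{rank}), and that its $p$-adic singular values decrease geometrically (Theorem~\ref{decay}). The second statement is a $p$-adic counterpart of the plumbing expansion of period matrices, for which see \cite[Chapter~III]{Fay} and \cite[Section~3]{Che}. The main difficulty is the first one, since cancellations in that expansion could lower the rank. We rule them out by comparing two Weierstrass semigroups.

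In Section~\ref{sect3} we compare $\eps$ with the action of $K$ inside the endomorphism algebra of the reduction, as Goren and Lauter \cite{GL} do to bound the bad primes in genus $2$. This produces a nonzero rational number of logarithmic height $O(g\log|\Delta|)$ whose $p$-adic valuation is at least of order $g^2$. The product formula then gives the main theorem.

In Section~\ref{sect4} we apply it to degrees of isogenies, to Faltings heights and to fields of moduli.

\section{Products of CM elliptic curves and their reduction}\label{sect1}

\subsection{Conductors and discriminants}

Curves are smooth, projective and geometrically connected unless stated otherwise. Let $\OO_K$ be the maximal order of $K$ and $d_K$ its discriminant. Outside Section~\ref{sect2}, $C$ is a complex curve of genus $g\geq 2$ whose Jacobian $J$ is isomorphic, without its polarization, to $E_1\times\dots\times E_g$, where $\End(E_i)$ is the order of conductor $f_i$ in $K$. We set
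$$\Delta_i=f_i^2d_K,\qquad f=\operatorname{lcm}(f_1,\dots,f_g),\qquad \Delta=f^2d_K,\qquad I=f_1\cdots f_g.$$
The order $R$ of conductor $f$ is the centre of $\End(J)$. It acts on the tangent space by scalars, and the Rosati involution induces complex conjugation on it. Let $\Gamma=H_1(J,\ZZ)$. Arguing factor by factor, we see that $[\OO_K\Gamma:\Gamma]=I$ and that the largest $\OO_K$-submodule of $\Gamma$ also has index $I$.

By Torelli's theorem $C$ is defined over $\Qbar$. We fix an odd prime $p$ which does not split in $K$ and an embedding $\Qbar\rightarrow\Qbar_p$. We denote by $q$ the largest power of $p$ dividing $f$.

\subsection{A model over a $p$-adic field}

\begin{prop}\label{model}
There is a finite extension $M/\QQ_p$, with residue field $\FF_{p^2}$ and ramification index at most $4q$, and a model of $C$ over $M$ with the following properties. Its Jacobian has good reduction, the action of $R$ is defined over $M$, and the Frobenius endomorphism of the reduction $\Jbar$ is $p$ or $-p$.
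\end{prop}

\begin{proof}
Let $U=\{u\in\widehat{R}^\times\mid u\equiv 1 \bmod 4\widehat{R}\}$ and let $F/K$ be the class field of $K^\times U$. Since $U\cap K^\times=\{1\}$, each $\sigma\in\Gal(\Qbar/F)$ acts on $K^{\mathrm{ab}}$ as the Artin symbol of a unique $u\in U$. The main theorem of complex multiplication \cite[Theorem~5.4]{Shi}, applied to each $E_i$, gives an $R$-linear isomorphism $J^\sigma\simeq J$ under which $\sigma$ acts on torsion points as $u^{-1}$. It respects the Weil pairings, hence the polarizations, because the cyclotomic character of $\sigma$ is $N(u)^{-1}$. It also respects a level $4$ structure. Polarized abelian varieties with such a structure have no nontrivial automorphism. So $J$ descends to $F$ together with its polarization and the action of $R$, and $\sigma$ acts on the torsion of this model as $u^{-1}$.

Let $p^*=\pm p$ be congruent to $1$ modulo $4$. Let $M$ be the abelian extension of the field $K_p=K\otimes\QQ_p$ with norm group $(p^*)^{\ZZ}R_p^\times$. Its residue field is $\FF_{p^2}$, whether $p$ is inert or ramified. Its ramification index over $\QQ_p$ is
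$$e(K_p/\QQ_p)\,[\OO_{K,p}^\times:R_p^\times]\leq 2q.$$
For $x\in R_p^\times$, the idele equal to $(p^*)^kx$ at $p$ and to $1$ elsewhere is the product of $(p^*)^k\in K^\times$ and of an element of $U$ with component $(p^*)^{-k}$ at $2$. Hence $F\subset M$, inertia acts trivially on $T_2(J)$, and Frobenius acts as $p^*$. In particular $J$ has good reduction over $M$.

By Serre's form of Torelli's theorem \cite{Ser}, $C$ has a model over $M$ whose Jacobian is the twist of $J$ by a character of order at most $2$. If the character is unramified, the twist can only change the sign of Frobenius. Otherwise we replace $M$ by the ramified quadratic extension that it defines.
\end{proof}

\subsection{The dual tree of the special fibre}

Since its Jacobian has good reduction, $C$ has a stable model over $\OO_M$ \cite[Theorem~2.4]{DM}. The special fibre is of compact type, i.e., its geometric components are smooth and its dual graph is a tree.

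\begin{prop}\label{cut}
If $g\geq 10p^2$, some node separates the special fibre into two curves of arithmetic genera $g_1$ and $g_2$ with
$$\frac{g}{40p^3}\leq g_2\leq \frac{g}{10}.$$
\end{prop}

\begin{proof}
The Tate module of $\Jbar$ is the direct sum of those of the components, and Frobenius acts on it by a scalar. So Frobenius fixes every component of positive genus. By stability these include the leaves of the tree, so it acts trivially on the tree. Thus all components and all nodes are defined over $\FF_{p^2}$. A component of genus $\gamma$ has $p^4+1-2\gamma p^2$ points over $\FF_{p^4}$, which forces $\gamma\leq p^2/2$. It therefore carries at most $p^2+1+2\gamma p\leq 2p^3$ nodes.

Choose a root of the tree and let $w(v)$ be the sum of the genera of the vertex $v$ and of its descendants. Take $v$ as far as possible from the root with $w(v)>g/10$. Its children, at most $2p^3$ in number, have weights at most $g/10$. The sum of these weights is at least $g/10-p^2/2\geq g/20$. The edge from $v$ to its heaviest child is the required node.
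\end{proof}

\section{Holomorphic forms along a separating node}\label{sect2}

In this section $p$ is an odd prime and $C$ is any curve of genus $g\geq2$ over a finite extension $M$ of $\QQ_p$, with stable reduction of compact type. We normalize $|p|=1/p$ and we replace $M$ by a finite extension whenever it is convenient. Fix a node of the special fibre, with local equation $zw=t$, and a rational number $\tau\in(0,1]$ such that $|t|\leq p^{-\tau}$. The node separates the special fibre into curves $X_1$ and $X_2$ of arithmetic genera $g_1$ and $g_2$.

Let $\mathcal{J}$ be the abelian scheme extending the Jacobian of $C$. Its special fibre is $\Jbar=\Jac(X_1)\times\Jac(X_2)$ with the product polarization. We denote by $\eps\in\End(\Jbar)$ the projection onto the second factor. Let
$$H=H^1_{\mathrm{dR}}(C/M),\qquad V=H^0(C,\Omega^1)\subset H.$$
We give $H$ the norm $\|\cdot\|$ whose unit ball is $H^1_{\mathrm{dR}}(\mathcal{J}/\OO_M)$. The space $H$ is canonically the rigid (or crystalline) cohomology of $\Jbar$ with coefficients in $M$ \cite{BO}. So $\End(\Jbar)$ acts on it, and the Rosati involution corresponds to adjunction for the cup product.

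The remainder of this section proves the two following statements.

\begin{theo}[Lower bound for the rank]\label{rank}
Suppose that $g_1\geq 9g_2$ and $\tau g_2\geq 21\log(2g_2)$. Then
$$\dim \eps V\geq \frac{21}{20}\,g_2.$$
\end{theo}

\begin{theo}[Decay across the node]\label{decay}
There is an orthonormal basis $\omega_1,\dots,\omega_g$ of $V$ such that
$$\|\eps\omega_i\|\leq \frac{2}{\tau}\,p^{-\tau\max(0,\,i-g_2)/4}\qquad\text{for all } i.$$
\end{theo}

\subsection{Analytic description of the idempotent}

Let $W_i$ be the rigid analytic open subset of $C$ formed by the points reducing to $X_i$. The intersection $W_1\cap W_2$ is the annulus $\mathbb{A}=\{|t|<|z|<1\}$, and we choose $z$ so that $|z|$ tends to $1$ on the side of $X_1$. Each $W_i$ is a wide open with one end in the sense of Coleman \cite{Col}. Gluing a disc to $W_i$ along $\mathbb{A}$ gives a curve $C_i$ of genus $g_i$, and an analytic form on $W_i$ has residue zero on $\mathbb{A}$. In particular, on $\mathbb{A}$ every $\omega\in V$ can be written
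\begin{equation}\label{expansion}
\omega=\sum_{i\neq0}a_iz^i\,\frac{dz}{z}=dh_\omega,\qquad h_\omega=\sum_{i\neq 0}\frac{a_i}{i}\,z^i.
\end{equation}

\begin{lem}\label{restriction}
For $x\in H$, the class $\eps x$ is the unique class which restricts to $0$ on $W_1$ and has the same restriction as $x$ on $W_2$.
\end{lem}

\begin{proof}
Let $X$ be a component of the special fibre, $X^\circ$ the complement of the nodes in $X$, and $T_X$ the set of points of $C$ reducing to $X$. The de Rham cohomology of the basic wide open $T_X$ is the rigid cohomology of $X^\circ$ (see \cite{Col,CI}). The Abel--Jacobi map on $T_X$ lifts a map $X^\circ\rightarrow\Jbar$ which is, up to translation, the Abel--Jacobi map of $X$. By functoriality, the restriction $H\rightarrow H^1_{\mathrm{dR}}(T_X)$ is the pull-back by this map. So $\eps x$ vanishes on $T_X$ if $X\subset X_1$, and $(1-\eps)x$ vanishes on $T_X$ if $X\subset X_2$.

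The $T_X$ meet along annuli and the nerve of this covering is a tree. By Mayer--Vietoris, a class on $W_1$, $W_2$ or $C$ which vanishes on each of the $T_X$ covering it is zero. Both assertions follow.
\end{proof}

\subsection{Two Weierstrass semigroups}

For a nonzero analytic function $\varphi=\sum_i a_iz^i$ on $\mathbb{A}$ and $\rho\in(|t|,1)$, we put $|\varphi|_\rho=\max_i|a_i|\rho^i$. If $\rho\notin p^{\QQ}$ the maximum is attained at a single index, denoted by $\nu_\rho(\varphi)$. We use the same notation for the form $\varphi\,dz/z$. We have $\nu_\rho(\varphi\psi)=\nu_\rho(\varphi)+\nu_\rho(\psi)$.

On an $M$-vector space of functions of dimension $m$, the map $\nu_\rho$ takes exactly $m$ values. Indeed, such a space has an orthogonal basis for $|\cdot|_\rho$, since $M$ is discretely valued, and two functions with the same $\nu_\rho$ are never orthogonal.

Fix $\rho\notin p^\QQ$ and let
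$$S_1=\{-\nu_\rho(h)\mid 0\neq h\in\OO(W_1)\},\qquad S_2=\{\nu_\rho(h)\mid 0\neq h\in\OO(W_2)\}.$$
By the maximum principle these are submonoids of $\NN$. A \emph{gap} of $S_i$ is an element of $\NN\setminus S_i$.

\begin{lem}\label{gaps}
The monoid $S_i$ has exactly $g_i$ gaps. If $\omega$ is a nonzero analytic form on $W_2$, then $-\nu_\rho(\omega)\notin S_2$ and $-\nu_\rho(\omega)<2g_2$.
\end{lem}

\begin{proof}
By symmetry it is enough to treat $S_2$. For $0\neq h\in\OO(W_2)$ the form $h\omega$ has residue zero, so $\nu_\rho(h)+\nu_\rho(\omega)\neq0$. Thus $-\nu_\rho(\omega)\notin S_2$.

The holomorphic forms on $C_2$ involve only negative exponents, so they provide $g_2$ gaps. On the other hand, the functions on $C_2$ whose only pole is $z=\infty$, with order at most $n$, form a space of dimension at least $n+1-g_2$. On this space $\nu_\rho$ takes its values in $[0,n]$. Hence there are at most $g_2$ gaps.

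Finally, if $k$ is a gap and $0\leq x\leq k$, then $x$ or $k-x$ is a gap. So $k+1\leq 2g_2$.
\end{proof}

We will also use the following theorem of Erd\H{o}s and Graham \cite{EG}. If $0<n_1<\dots<n_m$ are integers with greatest common divisor $1$, then every integer greater than $2n_{m-1}\lfloor n_m/m\rfloor-n_m$ belongs to the monoid that they generate.

\subsection{Proof of Theorem \ref{rank}}

Let $U=V\cap\eps H$ and $m=\dim U$. The idempotent $\eps$ is self-adjoint and $V$ is Lagrangian, so $U$ is the orthogonal of $\eps V$ in the symplectic space $\eps H$. Hence $\dim\eps V=2g_2-m$. We assume that $m>0.95\,g_2$ and look for a contradiction. Note that the hypotheses imply $g_2>100$.

Choose $\rho\notin p^\QQ$ with $p^{-\tau/2}<\rho<1$. By Lemma~\ref{restriction}, a form $\omega\in U$ is exact on $W_1$, so the function $h_\omega$ of \eqref{expansion} extends to $W_1$. Therefore
$$A=\{-\nu_\rho(h_\omega)\mid 0\neq\omega\in U\}$$
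is a set of $m$ positive elements of $S_1$.

\begin{description}
\item[First step: the elements of $A$ are at most $2.1\,g_2$.]
Let $k=-\nu_\rho(h_\omega)$ and $\rho'=\rho\,p^{-\tau/2}$, so that $\rho'>|t|$. Lemma~\ref{gaps} at the radius $\rho'$ gives $\nu_{\rho'}(\omega)>-2g_2$, hence $|\omega|_{\rho'}\leq p^{\tau g_2}|\omega|_\rho$. It follows that
\begin{equation}\label{chain}
|\omega|_\rho\leq|h_\omega|_\rho=\frac{|a_{-k}|\rho^{-k}}{|k|}\leq k\,p^{-\tau k/2}\,|\omega|_{\rho'}\leq k\,p^{\tau(g_2-k/2)}\,|\omega|_\rho .
\end{equation}
So $\tau(k/2-g_2)\leq\log k$. If $k>2.1\,g_2$, this gives $\tau k<42\log k$. As $x/\log x$ increases for $x\geq3$, we get $2\tau g_2<42\log(2g_2)$, which contradicts the hypothesis.

Thus $N=\max A$ satisfies $N\leq 2.1\,g_2<3m$, and the greatest common divisor of $A$ is $1$ or $2$.

\item[Second step: the greatest common divisor is not $1$.]
Otherwise, by the theorem of Erd\H{o}s and Graham, $S_1$ contains every integer greater than $3N$. Lemma~\ref{gaps} then gives $g_1\leq 6.3\,g_2$, whereas $g_1\geq 9g_2$.

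\item[Third step: the greatest common divisor is not $2$.]
Suppose that all elements of $A$ are even. At most $N/(2p)$ of them are divisible by $p$. Let $m'>0$ be the number of the others and let $2k_0$ be the largest of them.

If $k=-\nu_\rho(h_\omega)$ is prime to $p$, the first two relations in \eqref{chain} show that $\nu_\rho(\omega)=-k$. So $k$ is a gap of $S_2$ by Lemma~\ref{gaps}, and we obtain $m'$ even gaps. For each of the $k_0$ odd integers $x\in(0,2k_0)$, either $x$ or $2k_0-x$ is a gap of $S_2$, so there are also at least $k_0/2$ odd gaps. Hence
$$m'+\frac{k_0}{2}\leq g_2,\qquad\text{while}\qquad m'\leq k_0-\left\lfloor \frac{k_0}{p}\right\rfloor\leq 1+\frac{p-1}{p}\,k_0.$$
Eliminating $k_0$, we find
$$m\leq m'+\frac{N}{2p}\leq 1+\left(\frac{2p-2}{3p-2}+\frac{1.05}{p}\right)g_2 .$$
The expression in parentheses is $4/7+0.35$ for $p=3$, and it is less than $2/3+0.21$ for $p\geq5$. So $m\leq 1+0.93\,g_2<0.95\,g_2$. This contradiction proves the theorem. \qed
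\end{description}

\subsection{Proof of Theorem \ref{decay}}

Let $\rho\in p^\QQ\cap(|t|,1)$. After enlarging $M$, the minimal regular model $\mathcal{C}$ of $C$ has a rational component $Z$ corresponding to the circle $|z|=\rho$. Let $Y_2$ be the open subset of the special fibre obtained by removing all the components which lie strictly on the side of $X_1$ with respect to $Z$, and define $Y_1$ symmetrically. We view them as open subsets of the formal completion of $\mathcal{C}$. They cover it, and the generic fibre of $Y_1\cap Y_2$ is the circle $|z|=\rho$.

Let $\omega_{\mathcal{C}}$ be the relative dualizing sheaf. For $\omega\in V$, we denote by $\|\omega\|_\rho$ the smallest $|\lambda|$ such that $\omega\in\lambda H^0(Y_2,\omega_{\mathcal{C}})$. This does not change when $M$ is enlarged. Since $dz/z$ generates $\omega_\mathcal{C}$ on $Y_1\cap Y_2$, we have $|\omega|_\rho\leq\|\omega\|_\rho$.

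\begin{lem}\label{cocycle}
For $\omega\in V$ we have $\|\omega\|_\rho\leq\|\omega\|$ and $\|\eps\omega\|\leq\max\left(\|\omega\|_\rho,|h_\omega|_\rho\right)$.
\end{lem}

\begin{proof}
As $\mathcal{C}$ is regular, the Abel--Jacobi map extends to a morphism $\mathcal{C}\rightarrow\mathcal{J}$ \cite[Section~8.4]{BLR}. The induced maps $H^0(\mathcal{J},\Omega^1)\rightarrow H^0(\mathcal{C},\omega_\mathcal{C})$ and $H^1(\mathcal{J},\OO)\rightarrow H^1(\mathcal{C},\OO)$ are maps of free modules which are bijective on the special fibre, so they are bijective. This gives the first inequality, and it identifies the unit ball of $H$ with $\mathbb{H}^1(\mathcal{C},\OO\rightarrow\omega_\mathcal{C})$.

The forms $0$ on $W_1$ and $\omega$ on $W_2$, together with the primitive $h_\omega$ of their difference, define a \v{C}ech--de Rham cocycle. Its class is $\eps\omega$ by Lemma~\ref{restriction}. If $|\lambda|\geq\max(\|\omega\|_\rho,|h_\omega|_\rho)$, this cocycle divided by $\lambda$ restricts to a cocycle of the complex $\OO\rightarrow\omega_\mathcal{C}$ for the covering $(Y_1,Y_2)$. Hence $\|\eps\omega\|\leq|\lambda|$.
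\end{proof}

The holomorphic forms on the components of $X_2$ make up a space of dimension $g_2$. Choose $g_2$ points of $X_2$, different from the nodes, such that no nonzero element of this space vanishes at all of them, and lift them to points $P_1,\dots,P_{g_2}$ of $C$. With the notation of \eqref{expansion}, let $V_0=V$ and
$$V_j=\{\omega\in V\mid \omega(P_1)=\dots=\omega(P_{g_2})=0,\ a_1=\dots=a_{j-1}=0\}\qquad\text{for } j\geq1.$$
If $\|\omega\|\leq1$ then $|\omega|_\rho\leq 1$ for all $\rho$. Letting $\rho$ tend to $1$, we see that $|a_i|\leq1$ for all $i$.

\begin{lem}\label{small}
If $\omega\in V_j$ and $\|\omega\|\leq1$, then $\|\omega\|_\rho\leq\rho^j$.
\end{lem}

\begin{proof}
We may assume that $j\geq1$. Suppose that $\|\omega\|_\rho=|\lambda|>\rho^j$. Then $\omega/\lambda$ reduces to a nonzero section of the dualizing sheaf of $Y_2$. We have $|a_i|\rho^i\leq\rho^j<|\lambda|$ for all $i>0$, so on $Z$ this section involves only negative exponents. It is therefore regular at the point $z=\infty$ of $Z$, which is the only point of the closure $\overline{Y}_2$ missing from $Y_2$.

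We obtain a nonzero global section of the dualizing sheaf of $\overline{Y}_2$. This curve is a tree made of the components of $X_2$ and of rational curves, so the section is a collection of holomorphic forms on the components of $X_2$. It vanishes at the reductions of the $P_i$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
Let $\theta=p^{-\tau/4}$ and $\rho=\theta^2$. Let $\omega\in V_j$ with $\|\omega\|\leq 1$. We claim that
$$|a_i|\rho^i\leq\theta^{\,j+|i|_\infty}\qquad\text{for all } i\neq0,$$
where $|\cdot|_\infty$ is the usual absolute value. For $i>0$ this holds because $|a_i|\leq1$ and $a_i=0$ when $i<j$. For $i<0$, Lemma~\ref{small} at the radius $\theta^3>|t|$ gives $|a_i|\theta^{3i}\leq\theta^{3j}$, and the claim follows.

For $k\geq 1$ we have $1/|k|\leq k$ and $k\theta^k\leq 2/\tau$. Hence $|h_\omega|_\rho\leq(2/\tau)\theta^j$. By Lemmas~\ref{cocycle} and~\ref{small} we get $\|\eps\omega\|\leq(2/\tau)\theta^j$.

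The $V_j$ form a decreasing filtration, and $V_j$ has codimension at most $g_2+j-1$ for $j\geq1$. So the unit ball of $V$ has a basis $\omega_1,\dots,\omega_g$ with $\omega_i\in V_{i-g_2}$ for all $i>g_2$. This basis has the required property.
\end{proof}

\section{Lower bounds for the discriminant}\label{sect3}

We return to the notation of Section~\ref{sect1}. From now on $|\cdot|$ is the usual absolute value and $|\cdot|_p$ the $p$-adic one. We can now state our main result.

\begin{theo}[Growth of the discriminant]\label{main}
Let $C$ be a complex curve of genus $g\geq2$ whose Jacobian is isomorphic to a product of elliptic curves with CM by orders of $K$, of discriminants $\Delta_1,\dots,\Delta_g$. Let $\Delta=f^2d_K$ be the discriminant of the intersection of these orders. Let $p$ be an odd prime which does not split in $K$ and let $q$ be the largest power of $p$ dividing $f$. Then
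\begin{enumerate}
\item $g\leq 2\cdot10^6\,p^3q\log|\Delta|$;
\item if $q=1$, then $g^2\leq 10^8\,p^6\sum_{i=1}^g\log|\Delta_i|$.
\end{enumerate}
\end{theo}

Both inequalities are trivial if $g<10p^2$, so we assume that $g\geq 10p^2$. We apply Section~\ref{sect2} to the model of Proposition~\ref{model} and to the node of Proposition~\ref{cut}. The bound on the ramification index allows us to take $\tau=1/(4q)$.

\subsection{A rational determinant}

Let $\iota=\sqrt{d_K}$, viewed in $\End^0(\Jbar)=\End(\Jbar)\otimes\QQ$. It acts on $V$ by a scalar $\delta$ with $\delta^2=d_K$, and it is anti-self-adjoint. So $H=V\oplus V'$, where $V'$ is the eigenspace for $-\delta$, and the cup product puts $V$ and $V'$ in duality. Consider
$$\alpha=\eps+\iota\eps\iota^{-1}\in\End^0(\Jbar).$$
Since $\iota^2$ is central, $\alpha$ commutes with $\iota$. It therefore preserves $V$ and $V'$.

\begin{lem}\label{positive}
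The operator $\alpha_{|V}$ is semisimple. Its characteristic polynomial has rational coefficients and all its complex roots lie in $[0,2]$. Its rank is at least $\dim\eps V$.
\end{lem}

\begin{proof}
The idempotents $\eps$ and $\eps'=\iota\eps\iota^{-1}$ are fixed by the Rosati involution $\dagger$. Left multiplication by each of them is thus an orthogonal projection for the positive definite form $\langle x,y\rangle=\Tr(xy^\dagger)$ on $\End^0(\Jbar)$. So the minimal polynomial of $\alpha$ has simple roots, all in $[0,2]$.

Let $\pi\in\QQ[\alpha]$ be the projector onto the kernel of $\alpha$. Then
$$0=\langle\alpha\pi,\pi\rangle=\langle\eps\pi,\eps\pi\rangle+\langle\eps'\pi,\eps'\pi\rangle,$$
so $\eps\pi=0$, and $\pi\eps=0$ by applying $\dagger$. Hence $\ker\alpha\subset\ker\eps$ on $H$, which gives the assertion about the rank.

Finally, $\alpha$ is self-adjoint, so it has the same characteristic polynomial on $V$ and on $V'$. The square of this monic polynomial is the characteristic polynomial of $\alpha$ on $\Jbar$, which lies in $\QQ[X]$. So the polynomial itself lies in $\QQ[X]$.
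\end{proof}

Let $\beta=d_K\alpha=d_K\eps+\iota\eps\iota$. Let $n$ be the rank of $\beta_{|V}$ and let $D$ be the product of its $n$ nonzero eigenvalues. By Lemma~\ref{positive}, $D$ is a nonzero rational number and $|D|\leq(2|d_K|)^n$.

\begin{lem}\label{denominator}
For every prime $\ell\neq p$, the numbers $f^{2n}D$ and $ID$ are $\ell$-integral.
\end{lem}

\begin{proof}
We have $f\iota\in R$, so $f^2\beta\in\End(\Jbar)$ and $f^{2n}D\in\ZZ$.

Let $T=T_\ell(\Jbar)\simeq\Gamma\otimes\ZZ_\ell$, $T'=\OO_KT$ and $T''=T'+\iota\eps T'$. Then $\beta T\subset T''$. Since $\iota\eps T\subset T'$, the group $T''/T'$ is a quotient of $T'/T$. So $[T'':T]$ divides $I^2$. In a basis of $T$ adapted to $T''$, every minor of $\beta$ becomes integral when multiplied by $I^2$. The same then holds for the coefficients of the characteristic polynomial of $\beta$ on $T$, and one of these coefficients is $D^2$.
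\end{proof}

\begin{prop}\label{key}
Suppose that $n=g_2+r$ with $r\geq0$. Then
$$\frac{r^2\log p}{32q}\leq n\log\left(16q^2|d_K|\right)+\min\left(2n\log f,\ \log I\right).$$
\end{prop}

\begin{proof}
For $\omega\in V$ we have $\beta\omega=(d_K+\delta\iota)\eps\omega$. As $f\iota$ is an endomorphism of $\mathcal{J}$, the operator $\iota$ has norm at most $q$ on $H$. So $\|\beta\omega\|\leq q\|\eps\omega\|$. In the basis of Theorem~\ref{decay}, the entries of the $i$-th column of $\beta_{|V}$ therefore have $p$-adic absolute value at most
$$8q^2\,p^{-\max(0,\,i-g_2)/(16q)}.$$
The number $D$ is the sum of the principal minors of size $n$ of this matrix. For any $n$ distinct indices $i$, the sum of the $\max(0,i-g_2)$ is at least $1+2+\dots+r\geq r^2/2$. Hence
$$|D|_p\leq(8q^2)^n\,p^{-r^2/(32q)}.$$
By Lemma~\ref{denominator} we have $\prod_{\ell\neq p}|D|_\ell\leq\min(f^{2n},I)$. The product formula now gives
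$$1\leq(2|d_K|)^n\cdot\min(f^{2n},I)\cdot(8q^2)^n\,p^{-r^2/(32q)},$$
which is the stated inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Recall that $g\leq40p^3g_2$ and $g_1\geq9g_2$. We will also use $|\Delta_i|\geq |d_K|\geq3$ and $3q^2\leq|\Delta|$.

Suppose first that $g_2<84q\log(2g_2)$. For $B\geq3$, the inequality $x<B\log x$ implies $x<2B\log B$. So
$$g_2<168q\log(168q)\leq 1000\,q\log|\Delta|,$$
which gives the first assertion. If $q=1$ we get $g_2<1000$, so $g\leq10^8p^6$. The second assertion follows because $\sum_i\log|\Delta_i|\geq g$.

In the remaining case Theorem~\ref{rank} applies. Together with Lemma~\ref{positive} it shows that $n=g_2+r$ with $r\geq g_2/20$. In particular $r^2/n\geq g_2/420$. Proposition~\ref{key} gives
$$\frac{g_2\log p}{420\cdot32\,q}\leq\log\left(16q^2|\Delta|\right)\leq4\log|\Delta|.$$
Since $40\cdot420\cdot128<2\cdot10^6\log3$, the first assertion follows.

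If $q=1$, we use instead $r\geq g/(800p^3)$ and $n\leq g$. Proposition~\ref{key} gives
$$\frac{g^2}{32\cdot800^2\,p^6}\leq g\log(16|d_K|)+\log I\leq4\sum_{i=1}^g\log|\Delta_i|.$$
As $128\cdot800^2<10^8$, this proves the second assertion. \qed

\section{Application to isogenies, heights and fields of moduli}\label{sect4}

\subsection{Isogenies and Faltings heights}

Let $p$ be an odd prime which does not split in $K$.

\begin{coro}\label{isogeny}
Let $E$ be an elliptic curve with CM by $\OO_K$, let $C$ be a complex curve of genus $g\geq 2$ and let $\phi\colon E^g\rightarrow\Jac(C)$ be an isogeny of degree prime to $p$. Then
$$2\log\deg\phi\geq\frac{g^2}{10^8p^6}-g\log|d_K|.$$
\end{coro}

\begin{proof}
The Jacobian is a product of elliptic curves with CM by orders of $K$ \cite[Proposition~3]{Bea}. The image of $H_1(E^g,\ZZ)$ is an $\OO_K$-submodule of $\Gamma$ of index $\deg\phi$, so $I$ divides $\deg\phi$. In particular $p\nmid f$. We conclude by Theorem~\ref{main}, since $\sum_i\log|\Delta_i|=g\log|d_K|+2\log I$.
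\end{proof}

\begin{coro}\label{height}
There are absolute constants $c_1,c_2>0$ such that, in the situation of Theorem~\ref{main} with $q=1$, the stable Faltings height of the Jacobian satisfies
$$h_F(J)\geq c_1\frac{g^2}{p^6}-c_2\,g.$$
\end{coro}

\begin{proof}
The Weil height of a singular modulus of discriminant $\Delta_i$ is at least $c\log|\Delta_i|-c'$, with $c,c'>0$ absolute (see \cite{Hab}). By the comparison between the height of the $j$-invariant and the Faltings height \cite{Sil}, a bound of the same form holds for $h_F(E_i)$. It remains to use $h_F(J)=\sum_ih_F(E_i)$ and Theorem~\ref{main}.
\end{proof}

For most discriminants a small prime $p$ is available.

\begin{coro}\label{density}
Let $\psi$ be a function tending to infinity. For a set of negative discriminants $\Delta$ of density one, every curve as in Theorem~\ref{main} with discriminant $\Delta$ has genus at most $\psi(|\Delta|)\log|\Delta|$.
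\end{coro}

\begin{proof}
If $\Delta$ is not a square modulo an odd prime $p$, then $p$ is inert in $K$ and $q=1$. The discriminants which are squares modulo all odd primes $p\leq P$ have density $\prod_{2<p\leq P}(p+1)/(2p)$, and this tends to $0$ as $P$ grows. For the others, Theorem~\ref{main} gives $g\leq 2\cdot10^6P^3\log|\Delta|$.
\end{proof}

\subsection{The degree of the field of moduli}

We now place ourselves in the setting of \cite{Nar}, where all the $E_i$ have CM by $\OO_K$. The field of moduli of $C$ can be smaller than the field generated by the $j(E_i)$, so a large discriminant does not at once imply a large degree. The next proposition controls the loss. It is in the spirit of the restrictions on the class group found in \cite{FG} and in \cite[Proposition~9 and Appendix~A]{Nar}.

\begin{prop}\label{classnumber}
Let $d$ be the degree over $\QQ$ of the field of moduli of $C$. Then
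$$\#\Cl(\OO_K)\leq d\,g^2\,\#\Cl(\OO_K)[2].$$
\end{prop}

\begin{proof}
We may assume that $\OO_K^\times=\{\pm1\}$, since otherwise the class number is $1$. Let $(L,\Phi)$ be the hermitian lattice attached to the polarized Jacobian. By \cite[Theorem~4]{Nar}, $\Gal(\Qbar/K)$ acts on its isometry class through the quotient $\Cl(\OO_K)$, an ideal $\fa$ sending $(L,\Phi)$ to $(\fa L,\Phi/N(\fa))$. The stabilizer $G\subset\Cl(\OO_K)$ thus has index at most $d$. If the class of $\fa$ lies in $G$, there is a similitude $\gamma$ of $KL$ with multiplier $N(\fa)$ such that $\gamma L=\fa L$.

We claim that $\fa^2$ is principal if $\Tr\gamma\neq0$. The class group and the unitary group of $L$ are finite, so some power $\gamma^s$ is a scalar generating $\fa^s$. Let $\xi$ be an eigenvalue of $\gamma$. Then $\Tr\gamma\in K^\times$ is the product of $\xi$ and of a sum of roots of unity. Hence $\xi$ lies in a cyclotomic field $\QQ(\mu_m)$, which we choose to contain $K$ and with $s\mid m$. In this field $\xi$ generates the extension of $\fa$.

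Let $\sigma\in\Gal(\QQ(\mu_m)/K)$ and let $k$ be any integer such that $\sigma$ raises $\mu_m$ to the power $k$. Every $\sigma'$ in this abelian group multiplies $\xi$ by some $\zeta\in\mu_m$, and then multiplies $\sigma\xi$ by $\zeta^k$. So $\xi^k/\sigma\xi$ belongs to $K$, and it generates $\fa^{k-1}$. The greatest common divisor $w$ of all these integers $k-1$ divides $m$ and satisfies $\mu_w\subset K$. So $w$ divides $2$, which proves the claim.

Now choose classes in $G$ whose squares run once through $G^2$, and corresponding similitudes $\gamma_i$. By the claim, $\Tr(\gamma_i\gamma_j^{-1})=0$ for $i\neq j$, while this trace is $g$ for $i=j$. So the $\gamma_i$ are linearly independent in $\End_K(KL)$ and $\#G^2\leq g^2$. The proposition follows.
\end{proof}

\begin{theo}[Growth of the field of moduli]\label{moduli}
There is an absolute constant $c_3$ with the following property. Let $C$ be a curve of genus $g\geq2$ whose Jacobian is isomorphic to a product of elliptic curves with CM by $\OO_K$, and let $d$ be the degree of its field of moduli. Then, for every odd prime $p$ which does not split in $K$,
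$$g\leq c_3\,p^3\log(pd).$$
\end{theo}

\begin{proof}
By Siegel's theorem and genus theory, $\#\Cl(\OO_K)/\#\Cl(\OO_K)[2]\gg|d_K|^{1/3}$. So Proposition~\ref{classnumber} gives $\log|d_K|\leq3\log d+6\log g+O(1)$. By Theorem~\ref{main} we get $g\ll p^3(\log d+\log g)$, and hence $g\ll p^3\log(pd)$.
\end{proof}

\end{document}
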